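\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Continuous Asymptotically Hyperbolic Metrics]
{Positivity and Rigidity of Mass for Continuous Asymptotically Hyperbolic Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the positive mass theorem, with rigidity, for asymptotically hyperbolic metrics that are merely continuous and approach the hyperbolic metric at the borderline rate $o(e^{-nr/2})$. We also show that the mass is independent of the chart, and we extend the Horowitz--Myers inequality to continuous metrics.
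\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

The mass of an asymptotically hyperbolic manifold was introduced by Wang \cite{Wang} and by Chru\'sciel and Herzlich \cite{CH}. Its positivity under the bound $R\ge -n(n-1)$ on the scalar curvature has been studied with spinors \cite{MinOo,Wang,CH}, with hypersurfaces of constant mean curvature \cite{ACG}, with the Jang equation \cite{Sakovich}, and by gluing \cite{CD}. The case of equality was treated in \cite{HJM}, and arbitrary dimensions in \cite{HKLZ}. These results require the decay of the metric and of its derivatives. On the other hand, Gromov \cite{Gromov2014} and Bamler \cite{Bamler} showed that lower bounds for the scalar curvature survive uniform convergence of metrics. This raises the question whether the positive mass theorem is a statement about continuous metrics. We answer it affirmatively in the hyperbolic setting.

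For asymptotically Euclidean metrics, the question has been studied intensively. Burkhardt-Guim \cite{BG2024} defined a mass for continuous metrics, and proved its nonnegativity for small perturbations of the Euclidean metric in \cite{BG2026}. Mazurowski and Yao \cite{MY2} proved a positive mass theorem for continuous metrics on $\mathbb R^3$. A related conjecture of Gromov \cite{Gromov2023} asserts that a metric of nonnegative scalar curvature is flat if it approaches the Euclidean metric in $C^0$ faster than a Schwarzschild metric does. See \cite{MY1,YZ,CLW} for results on this conjecture.

For asymptotically hyperbolic metrics, the closest work is that of Gicquaud and Sakovich \cite{GS}. They defined the mass and proved its covariance for metrics in $L^\infty\cap W^{1,2}_{\rm loc}$ whose first derivatives lie in a weighted $L^2$-space. Positivity is known for metrics with corners \cite{BQ} and for certain other singular metrics \cite{SSW}. We know of no earlier positivity or rigidity theorem that makes no assumption on derivatives at infinity, even for smooth metrics.

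\subsection{Notations}\label{Notations}
Let $n\ge3$, let $b$ be the metric of the hyperbolic space $\HH^n$, and let $r$ be the distance to a fixed origin. Set
$$
\cN=\{V\in C^\infty(\HH^n):\nabla^2V=Vb\},\qquad \cN_+=\{V\in\cN:V>0\}.
$$
The space $\cN$ consists of the linear functions in the hyperboloid model, and $\cN_+$ is its future causal cone without the vertex. Every $V\in\cN_+$ satisfies
\begin{equation}\label{1a}
|\nabla V|\le V\le Ce^r.
\end{equation}

Let $M$ be a connected orientable smooth $n$-manifold without boundary. A {\it chart} is a diffeomorphism $\Phi:M\setminus K\to\{r>r_0\}$ such that $K$ and all the sets $K\cup\Phi^{-1}(\{r\le s\})$ are compact. We identify $M\setminus K$ with its image. Let $g$ be a continuous Riemannian metric on $M$, with distance $d_g$, and write $h=g-b$ near infinity. The chart is {\it admissible} for $g$ if
\begin{equation}\label{1b}
\lim_{r\to\infty}|h|=0\quad\text{and}\quad\lim_{s\to\infty}\int_{\{s<r<s+1\}}e^r|h|^2\,d\mu_b=0.
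\end{equation}
In particular, \eqref{1b} holds if $|h|=o(e^{-nr/2})$. We do not ask $e^r|h|^2$ to be integrable.

For a smooth metric $\gamma$, we write $S(\gamma)=R(\gamma)+n(n-1)$. For continuous metrics, we use the customary definition by approximation; compare \cite{Gromov2014,BG2019}.

\begin{definition}\label{1A}
A continuous metric $g$ satisfies $S(g)\ge0$ {\it weakly} if, for every compact set $K'\subset M$ and every $\varepsilon>0$, there is a smooth metric $\gamma$ near $K'$ with $|\gamma-g|_g\le\varepsilon$ and $S(\gamma)\ge-\varepsilon$ on $K'$.
\end{definition}

The linearization of $S$ at $b$ and its formal adjoint are
$$
Ph=\dv\dv h-\Delta\tr h+(n-1)\tr h,\qquad P^*\phi=\nabla^2\phi-(\Delta\phi)b+(n-1)\phi b.
$$
We have $P^*V=0$ for $V\in\cN$, and $\dv P^*\phi=0$ for every $\phi$. The one-form
$$
\mathbb U=V(\dv h-d\tr h)+(\tr h)\,dV-h(\nabla V,\cdot)
$$
satisfies $\dv\mathbb U=VPh$, and the classical mass of \cite{CH} is
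\begin{equation}\label{1c}
H(g,V)=\lim_{s\to\infty}\int_{\{r=s\}}\mathbb U(\partial_r).
\end{equation}

Take a point $o\in\HH^n$ and a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. We call $\chi_s=\chi(d_b(o,\cdot)-s)$ a {\it cutoff family} centered at $o$, and we set
$$
\Sigma_s=\{s\le d_b(o,\cdot)\le s+1\}.
$$
For $V\in\cN$, the tensor $P^*(\chi_sV)$ is supported in $\Sigma_s$. For a continuous metric $g$ and large $s$, we define
\begin{equation}\label{1d}
m_s(g,V)=\int\langle h,P^*(\chi_sV)\rangle\,d\mu_b,\qquad m(g,V)=\limsup_{s\to\infty}m_s(g,V).
\end{equation}
If $g$ is $C^1$, an integration by parts gives $m_s(g,V)=-\int\mathbb U(\nabla\chi_s)\,d\mu_b$. When $o$ is the origin, this is an average of the integrals in \eqref{1c}. Hence, $m=H$ whenever $H$ exists. Averaged mass integrals of this type are also used in \cite{BG2024,GS}.

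\subsection{Main Results}\label{Main Results}
We begin with two examples that identify the critical decay rates. The first is taken from \cite{CH}.

\begin{example}\label{1B}
(i) Let $\zeta=ae^{-nr/2}$, with $a\neq0$, and consider
$$
g=(1+\zeta')^2dr^2+\sinh^2(r+\zeta)\,g_{\mathbb S^{n-1}}.
$$
This is the hyperbolic metric in another chart, and $h=O(e^{-nr/2})$ with all derivatives. Write $h=\alpha\,dr^2+\beta\sinh^2r\,g_{\mathbb S^{n-1}}$. For $V=\cosh r$, we have
$$
\mathbb U(\partial_r)=(n-1)\big[(\alpha-\beta)V\coth r-V\beta'+V'\beta\big].
$$
The terms linear in $\zeta$ cancel, and the quadratic terms give
$$
H(g,\cosh r)=2^{-n-2}n(n-1)(n+8)\,|\mathbb S^{n-1}|\,a^2\ne0.
$$
Thus, the mass depends on the chart at the rate $O(e^{-nr/2})$.

(ii) Let $v>0$ be the decaying solution of $-\Delta v+nv=F$ on $\HH^n$, for some nonzero $F\ge0$ in $C_c^\infty(\HH^n)$. By \eqref{3e} and Lemma \ref{6A}, the metric $g=(1+v)^{4/(n-2)}b$ satisfies $S(g)>0$ and $h=O(e^{-nr})$.
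\end{example}

Our first result is the positive mass theorem.

\begin{thm}\label{1C}
Let $g$ be a continuous metric on $M$ with an admissible chart, and assume $S(g)\ge0$ weakly.

$\mathrm{(i)}$ For every $V\in\cN_+$, we have $m(g,V)\in[0,\infty]$. This value is independent of the cutoff family, and it is the limit of $m_s(g,V)$ whenever it is finite.

$\mathrm{(ii)}$ If $m(g,V)=0$ for some $V\in\cN_+$, then $(M,d_g)$ is isometric to $\HH^n$.

$\mathrm{(iii)}$ If $m(g,\cosh r)<\infty$, then $m(g,\cdot)$ is a linear functional on $\cN$. It is future timelike unless $(M,d_g)$ is isometric to $\HH^n$.
\end{thm}

Our second result shows that the mass is a geometric invariant. We indicate the chart by a superscript.

\begin{thm}\label{1D}
Let $g$ be as in Theorem \ref{1C}. For any two admissible charts $\Phi_1$ and $\Phi_2$, there is an isometry $I$ of $\HH^n$ such that
$$
m^{\Phi_2}(g,V)=m^{\Phi_1}(g,V\circ I)\quad\text{for every }V\in\cN_+.
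$$
If $(M,d_g)$ is isometric to $\HH^n$, then the mass vanishes in every admissible chart.
\end{thm}

If $|h|=o(e^{-nr})$, then \eqref{1b} holds and $m_s(g,V)\to0$. Theorem \ref{1C} therefore contains the hyperbolic counterpart of Gromov's $C^0$-rigidity conjecture.

\begin{corollary}\label{1E}
Let $g$ be a continuous metric on $M$ with $S(g)\ge0$ weakly. If $|g-b|=o(e^{-nr})$ in some chart, then $(M,d_g)$ is isometric to $\HH^n$.
\end{corollary}

By Example \ref{1B}, the decay rates in Theorem \ref{1D} and Corollary \ref{1E} are optimal.

Next, we consider toroidal ends. Let $\gamma_0$ be a flat metric on $\mathbb T^{n-1}=\mathbb S^1\times\mathbb T^{n-2}$, and replace the model end by $(r_0,\infty)\times\mathbb T^{n-1}$ with
$$
b=dr^2+e^{2r}\gamma_0,\qquad V=e^r,\qquad \chi_s=\chi(r-s).
$$
Charts, \eqref{1b}, and \eqref{1d} keep their meaning. Let $\ell$ be the length of the shortest closed geodesic of $\gamma_0$ whose projection to $\mathbb S^1$ has nonzero degree, and set
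$$
E_0=\Big(\frac{4\pi}{n\ell}\Big)^n\operatorname{vol}(\gamma_0).
$$

\begin{thm}\label{1F}
Let $3\le n\le7$, and let $g$ be a continuous metric on $M$ with an admissible toroidal chart. Assume that the projection of the end to $\mathbb T^{n-2}$ extends smoothly to $M$. If $S(g)\ge0$ weakly, then $m(g,e^r)\ge-E_0$.
\end{thm}

We now state the two theorems for smooth metrics on which the proofs rely. In the ball model, set $\rho=(1-|x|^2)/2=(1+\cosh r)^{-1}$.

\begin{thm}[Smooth positive mass theorem]\label{1G}
Let $\gamma$ be a smooth metric on $M$ with $S(\gamma)\ge0$. Assume that, near infinity, $\gamma=(1+\rho^n\phi)b$ with $\phi$ smooth up to the boundary of the ball, and $S(\gamma)=O(\rho^{2n})$. Then, $H(\gamma,V)\ge0$ for every $V\in\cN_+$.
\end{thm}

This is a special case of the results of \cite{Wang,CH} if $M$ is spin, and of \cite{CD} if $n\le7$. For the remaining cases, we rely on the recent preprint \cite{HKLZ}; see also \cite{BW2026}. We apply Theorem \ref{1G} only on the given manifold $M$ and on $\HH^n$.

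\begin{thm}[Brendle and Hung \cite{BH}]\label{1H}
Let $n$, $M$, and the toroidal chart be as in Theorem \ref{1F}. Let $\gamma$ be a smooth metric on $M$ with $S(\gamma)\ge0$. Assume that, for a smooth symmetric tensor $Q$ on $\mathbb T^{n-1}$,
$$
\gamma=b+e^{(2-n)r}Q+O(e^{-(n+1)r}),
$$
where the error is measured by $b$, together with all its covariant derivatives. Then, $n\int_{\mathbb T^{n-1}}\tr_{\gamma_0}Q\ge-E_0$.
\end{thm}

We regularize $g$ by the normalized Ricci--DeTurck flow, as was done for Euclidean ends in \cite{MS,BG2024,BG2026}. Near infinity, this flow is a uniformly degenerate parabolic system. For scalar equations of this type, the boundary values and boundary derivatives of a solution obey ordinary differential equations in time \cite{HX}. For the mass of a smooth metric, the corresponding equation is $m'=-(n-2)m$, due to Balehowsky and Woolgar \cite{BaW}. We prove that it remains valid down to a continuous initial metric.

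There are two difficulties. First, the flow does not improve the decay in \eqref{1b}, so the quadratic terms in the mass identity need not be integrable even at positive times. We obtain the convergence of $m_s$ from positivity instead, by transplanting the part of the metric between two large spheres into $\HH^n$. Second, we have no a priori integral bound for the scalar curvature near $t=0$. We use its sign to show that an average of $m_s$ propagates with finite speed in $s$.

Section \ref{sec-Flow} constructs the flow, and Section \ref{sec-Regular} treats its time slices. Section \ref{sec-Evolution} contains the evolution law and the proofs of Theorems \ref{1C} and \ref{1F}. Section \ref{sec-Invariance} proves Theorem \ref{1D}. Two weighted estimates are collected in Section \ref{sec-Appendix}.

\section{The Regularization of Metrics}\label{sec-Flow}

This section produces smooth metrics $g(t)$ that retain the curvature bound and the decay of $g$.

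Let $\hat g$ be a smooth background metric. Norms, covariant derivatives, and integrals refer to $\hat g$ unless another metric is indicated. The normalized Ricci--DeTurck flow is
\begin{equation}\label{2a}
\partial_tg=\mathcal F(g):=-2\Ric(g)-2(n-1)g+L_Wg,\qquad W^k=g^{ij}(\Gamma^k_{ij}-\hat\Gamma^k_{ij}),
\end{equation}
where $L_W$ is the Lie derivative. We use the following theorem of Simon \cite{Simon}, which builds on \cite{Shi}.

\begin{thm}\label{2A}
For every $\varepsilon>0$, there is $\delta=\delta(n,\varepsilon)\in(0,\varepsilon)$ with the following property. Let $\hat g$ be complete, with its curvature and each covariant derivative of the curvature bounded. Let $g_0$ be a smooth metric with $|g_0-\hat g|\le\delta$ and $g_0=\hat g$ outside a compact set. Then, \eqref{2a} has a smooth solution on $M\times[0,T]$ with initial value $g_0$, and
\begin{equation}\label{2b}
|g(t)-\hat g|\le\varepsilon,\qquad|\nabla^kg(t)|\le C_kt^{-k/2}\quad\text{for }k\ge1,
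\end{equation}
where $T\in(0,1]$ and $C_k$ depend only on $n$, $\varepsilon$, $\hat g$, and, in the case of $C_k$, on $k$.
\end{thm}

The equation in \cite{Simon} does not contain the term $-2(n-1)g$. If $\tilde g$ solves that equation, then $e^{-2(n-1)t}\tilde g\big((e^{2(n-1)t}-1)/(2n-2)\big)$ solves \eqref{2a}.

Let $g$ be as in Theorem \ref{1C}. We fix a small $\varepsilon=\varepsilon(n)\le1/4$. By \eqref{1b}, we can choose $\hat g$ with $|g-\hat g|\le\delta/2$ and $\hat g=b$ near infinity. We modify $r$ on a compact set so that it is a smooth positive function on $M$ with $|\nabla r|\le1$. Let $K_1$ be a compact set outside which $\hat g=b$ and $r$ is unchanged. From now on, $h=g-\hat g$ on all of $M$. For a tensor field $u$, set
$$
\omega_s=e^{r-|r-s|},\qquad\|u\|_s^2=\int_M\omega_s|u|^2.
$$
Summing over shells, we see that the second condition in \eqref{1b} is equivalent to $\|h\|_s\to0$ as $s\to\infty$.

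By Shi's formula \cite{Shi}, the tensor $h=g(t)-\hat g$ satisfies
\begin{equation}\label{2c}
\partial_th=g^{ij}\nabla_i\nabla_jh+Z(x,h)+g^{-1}*g^{-1}*\nabla h*\nabla h,
\end{equation}
where $*$ denotes universal contractions and $Z$ is smooth and bounded for $|h|\le\varepsilon$. Since $\mathcal F(b)=0$, we have $|Z|\le C|h|$ outside $K_1$. Moreover, $\Delta_g+W\cdot\nabla=g^{ij}\nabla_i\nabla_j$ on functions. Hence, the usual evolution equation of the scalar curvature is the identity
\begin{equation}\label{2d}
DS_g(\mathcal F(g))=g^{ij}\nabla_i\nabla_jS-2(n-1)S+2|\Ric(g)+(n-1)g|_g^2,
\end{equation}
where $S=S(g)$. Along the flow, the left-hand side is $\partial_tS$.

\begin{lemma}\label{2B}
There is a smooth solution $g(t)$ of \eqref{2a} on $M\times(0,T]$ that satisfies \eqref{2b} and $S(g(t))\ge0$, and converges uniformly to $g$ as $t\to0$.
\end{lemma}

\begin{proof}
Apply Definition \ref{1A} on $\{r\le i+1\}$, and interpolate between the resulting metric and $\hat g$ on $\{i\le r\le i+1\}$. This gives smooth metrics $g_i$, equal to $\hat g$ outside compact sets, such that $g_i\to g$ uniformly on $M$ and $S(g_i)\ge-1/i$ on $\{r\le i\}$. For large $i$, let $g_i(t)$ be given by Theorem \ref{2A}. A subsequence converges locally smoothly on $M\times(0,T]$ to a solution $g(t)$ with \eqref{2b}.

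Step 1. We identify the initial value. Let $\gamma$ be a smooth metric with $|\gamma-\hat g|\le\varepsilon$ and $\gamma=\hat g$ near infinity. For $\varepsilon$ small, the quadratic term in \eqref{2c} can be absorbed, and we get
$$
(\partial_t-g_i^{jk}\nabla_j\nabla_k)|g_i(t)-\gamma|^2\le C_\gamma,
$$
with $C_\gamma$ independent of $i$. We apply the maximum principle for bounded functions and let $i\to\infty$, to obtain
$$
\sup_M|g(t)-\gamma|^2\le\sup_M|g-\gamma|^2+C_\gamma t.
$$
Since $\gamma$ can be taken uniformly close to $g$, we conclude that $g(t)\to g$ uniformly.

Step 2. We prove the curvature bound. By \eqref{2b}, $|S(g_i(t))|\le A/t$, with $A$ independent of $i$. Set $d=i-r-B\sqrt t$ and $D=\{d>\sqrt t\}\subset M\times[0,T]$. For $B$ large and independent of $i$, we have
$$
(\partial_t-g_i^{jk}\nabla_j\nabla_k)d^{-2}\ge d^{-3}\big(Bt^{-1/2}-Cd^{-1}-C\big)\ge0\quad\text{in }D\cap\{t>0\}.
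$$
By \eqref{2d}, the function $z=S(g_i(t))+1/i+Ad^{-2}$ satisfies
$$
\big(\partial_t-g_i^{jk}\nabla_j\nabla_k+2(n-1)\big)z\ge0.
$$
It is nonnegative where $t=0$ and where $d=\sqrt t>0$. It tends to $+\infty$ at the corner $d=t=0$, because $g_i(t)$ is smooth up to $t=0$. Since $D$ is relatively compact, $z\ge0$ in $D$. At a fixed point $(x,t)$, we have $d\to\infty$ as $i\to\infty$. Hence, $S(g(t))\ge0$.
\end{proof}

We write $|h|_2=|h|+|\nabla h|+|\nabla^2h|$, and call a smooth metric $\hat g+h$ {\it regular} if
\begin{equation}\label{2e}
|h|\le\tfrac14,\qquad|h|_2\le Ce^{-r/2},\qquad\lim_{s\to\infty}\big\||h|_2\big\|_s=0.
\end{equation}

\begin{lemma}\label{2C}
For every $t\in(0,T]$, the metric $g(t)$ is regular. Moreover,
\begin{equation}\label{2f}
\sup_{0\le t\le T}\|h(t)\|_s^2+\int_0^T\|\nabla h(t)\|_s^2\,dt\to0\quad\text{as }s\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
For $j>0$, the weight $\omega=\min\{\omega_s,je^{-nr}\}$ is integrable and satisfies $|\nabla\omega|\le n\omega$. We pair \eqref{2c} with $2\omega h$ and integrate by parts, as allowed by \eqref{2b} for $t>0$. For $\varepsilon$ small, this gives
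$$
\frac{d}{dt}\int\omega|h|^2+\int\omega|\nabla h|^2\le C\int\omega|h|^2+C\int_{K_1}\omega,
$$
with $C$ independent of $s$ and $j$. We apply Gronwall's inequality, use the uniform convergence at $t=0$, and let $j\to\infty$. The expression in \eqref{2f} is then at most $C(\|h(0)\|_s^2+e^{-s})$, which tends to zero.

Fix $t>0$. On $(M\setminus K_1)\times[t/2,t]$, we view \eqref{2c} as a homogeneous linear system for $h$ with scalar principal part. By \eqref{2b}, all derivatives of its coefficients are bounded. For $r(x)$ large, interior estimates on unit balls yield
$$
|h(t)|_2^2(x)\le C_t\int_{t/2}^t\int_{B_1(x)}|h|^2.
$$
By \eqref{2f} with $s=r(x)$, the right-hand side is $O(e^{-r(x)})$. Multiplying by $\omega_s(x)$ and integrating in $x$, we also get the last condition in \eqref{2e}.
\end{proof}

\section{The Mass of Regular Metrics}\label{sec-Regular}

We now study regular metrics by cutting them off and repairing the scalar curvature conformally. This device is standard in positive mass arguments; see, for instance, \cite{DGS,CD}. What we need in addition is that the error be concentrated near the shells where the cutoff takes place.

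Fix $V\in\cN_+$, and extend it from a neighborhood of infinity to a smooth function on $M$. For $A>0$, let $\mathcal M_A$ be the set of smooth metrics $\gamma$ on $M$ with
$$
\tfrac12\hat g\le\gamma\le2\hat g,\qquad|\gamma-\hat g|+|\nabla\gamma|\le Ae^{-r/2}.
$$
In the next two lemmas, the constants may depend on $A$, $V$, and $\hat g$, but not on $\gamma$ or $s$. For $0<\mu<1$, we have
$$
(\Delta_\gamma-n)e^{\mu r}=\big[(\mu-1)(\mu+n)+O(e^{-r/2})\big]e^{\mu r}.
$$
Hence, there are positive constants $B_\mu$ and $c_\mu$ such that, for every $\gamma\in\mathcal M_A$,
\begin{equation}\label{3a}
(\Delta_\gamma-n)(e^{\mu r}+B_\mu)\le-c_\mu e^{\mu r}\quad\text{in }M.
\end{equation}

\begin{lemma}\label{3A}
Let $\gamma\in\mathcal M_A$ be equal to $b$ outside a compact set. Then, there is a solution $V_\gamma\ge0$ of $\Delta_\gamma V_\gamma=nV_\gamma$ with $V_\gamma-V\in H^1(M)$. It satisfies
\begin{align}
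|V_\gamma-V|&\le Ce^{r/2},\label{3b}\\
\|e^{-r}(V_\gamma-V)\|_s&\le C\big\{\|\gamma-\hat g\|_s+\|\nabla\gamma\|_s+e^{-s/2}\big\}.\label{3c}
\end{align}
\end{lemma}

\begin{proof}
The function $F=(\Delta_\gamma-n)V$ has compact support. It is uniformly bounded on a fixed compact set, outside which $|F|\le Ce^r(|\gamma-\hat g|+|\nabla\gamma|)$. Let $w$ be the solution of $-\Delta_\gamma w+nw=F$ from Lemma \ref{6A}, and set $V_\gamma=V+w$. Since $w\to0$ at infinity, the maximum principle gives $V_\gamma\ge0$, and \eqref{3a} with $\mu=1/2$ gives \eqref{3b}. For \eqref{3c}, we use Lemma \ref{6A} with $\psi=-(r+|r-s|)/2$. Indeed, $e^{2\psi}=e^{-2r}\omega_s$ and $|d\psi|_\gamma^2+1\le3\le n$.
\end{proof}

The following quantitative form of Theorem \ref{1G} is the only place where that theorem is used.

\begin{lemma}\label{3B}
Let $\gamma$ be as in Lemma \ref{3A}. Suppose $f\in C_c^\infty(M)$ satisfies $|f|\le1$ and $S(\gamma)\ge f$. Then,
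\begin{equation}\label{3d}
\int V_\gamma f\,d\mu_\gamma\le C\int e^rf^2.
\end{equation}
\end{lemma}

\begin{proof}
Set $\kappa=4(n-1)/(n-2)$ and $p=(n+2)/(n-2)$. By Lemma \ref{6A}, we can solve
$$
-\Delta_\gamma v+(n+f/\kappa)v=-f/\kappa.
$$
The maximum principle gives $|v|\le1/2$, and Lemma \ref{6A} with $\psi=r/2$ gives $\int e^rv^2\le C\int e^rf^2$. For $\tilde\gamma=(1+v)^{4/(n-2)}\gamma$, the conformal transformation law reads
\begin{align}\label{3e}\begin{split}
(1+v)^pS(\tilde\gamma)&=\kappa(nv-\Delta_\gamma v)+S(\gamma)(1+v)\\
&\qquad+n(n-1)\big[(1+v)^p-1-pv\big].
\end{split}\end{align}
The first two terms on the right add up to $(S(\gamma)-f)(1+v)\ge0$, and the last term is nonnegative by convexity. Near infinity, $\rho^{-n}v$ is smooth up to the boundary and $S(\tilde\gamma)=O(v^2)$. Thus, Theorem \ref{1G} gives $H(\tilde\gamma,V)\ge0$.

For $h=\phi b$, we have $\mathbb U=(n-1)(\phi\,dV-V\,d\phi)$. Since $v$ and $V_\gamma-V$ are $O(\rho^n)$ with their derivatives, Green's formula yields
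$$
H(\tilde\gamma,V)=\kappa\lim_{s\to\infty}\int_{\{r=s\}}(v\,\partial_rV_\gamma-V_\gamma\,\partial_rv)=-\int V_\gamma f(1+v)\,d\mu_\gamma.
$$
By \eqref{1a} and \eqref{3b}, $V_\gamma\le Ce^r$. Therefore, $\int V_\gamma f\,d\mu_\gamma\le C\int e^r|f||v|$, and \eqref{3d} follows from the Cauchy--Schwarz inequality.
\end{proof}

The last step of the next proof adapts the variational argument of \cite{Corvino,HJM}.

\begin{thm}\label{3C}
Let $g=\hat g+h$ be a regular metric with $S(g)\ge0$, and let $V\in\cN_+$. Then, $m_s(g,V)$ has a limit in $[0,\infty]$, which is independent of the cutoff family. If the limit is zero, then $S(g)=0$, and there is a smooth function $U>0$ on $M$ with
\begin{equation}\label{3f}
\nabla_g^2U=U\big(\Ric(g)+ng\big).
\end{equation}
\end{thm}

\begin{proof}
We abbreviate $m_s=m_s(g,V)$. All the metrics below lie in a class $\mathcal M_A$ with $A$ fixed, and $o(1)$ refers to $s\to\infty$.

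Step 1. We prove nonnegativity. Set
$$
\gamma=\hat g+\chi_sh,\qquad f_s=S(\gamma)-\chi_sS(g).
$$
Then, $S(\gamma)\ge f_s$, and $f_s$ is supported in $\Sigma_s$. On this shell,
$$
|f_s|\le C|h|_2,\qquad f_s=P(\chi_sh)-\chi_sPh+O(|h|_2^2).
$$
The expression $P(\chi_sh)-\chi_sPh$ depends only on $h$ near $\Sigma_s$. To integrate it, we may thus replace $h$ by a tensor with compact support in the end. Since $P^*V=0$, we find
$$
\int V\big[P(\chi_sh)-\chi_sPh\big]=-\int\langle h,P^*(\chi_sV)\rangle=-m_s.
$$
On $\Sigma_s$, the weights $\omega_s$ and $e^r$ are comparable. Hence,
$$
\Big|\int V_\gamma f_s\,d\mu_\gamma+m_s\Big|\le C\big\||h|_2\big\|_s^2+C\big\||h|_2\big\|_s\,\|e^{-r}(V_\gamma-V)\|_s.
$$
By \eqref{2e} and \eqref{3c}, we obtain
\begin{equation}\label{3g}
\int V_\gamma f_s\,d\mu_\gamma=-m_s+o(1),\qquad\sup|f_s|+\int e^rf_s^2=o(1).
\end{equation}
Lemma \ref{3B} now gives $\liminf m_s\ge0$.

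Step 2. We prove convergence. Let $\tilde\chi_s$ be any cutoff family, with center $\tilde o$ and mass integrals $\tilde m_s$. For $s'\ge s+d_b(o,\tilde o)+2$, the function $\eta=\tilde\chi_{s'}-\chi_s$ takes values in $[0,1]$ and has compact support in the end. Thus,
$$
\gamma=b+\eta h,\qquad f=S(\gamma)-\eta S(g)
$$
are defined on all of $\HH^n$. We have $S(\gamma)\ge f$, and $f$ is supported in the two disjoint shells belonging to $\chi_s$ and $\tilde\chi_{s'}$. We apply Lemmas \ref{3A} and \ref{3B} with $(\HH^n,b)$ in place of $(M,\hat g)$. The computation in Step 1, with \eqref{3c} used once at $s$ and once at $s'$, gives
$$
\int V_\gamma f\,d\mu_\gamma=m_s-\tilde m_{s'}+o(1),\qquad\sup|f|+\int e^rf^2=o(1),
$$
uniformly in $s'$. Hence, $m_s\le\tilde m_{s'}+o(1)$, and so $\limsup m_s\le\liminf\tilde m_s$. Exchanging the two families, we see that both limits exist and agree.

Step 3. Suppose $m_s\to0$. Take a smooth symmetric $2$-tensor $\xi$ with compact support, and $\varphi\in C_c^\infty(M)$ with $0\le\varphi\le S(g)$. For small $\tau>0$ and large $s$, set
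$$
\gamma=\hat g+\chi_sh+\tau\xi,\qquad f=f_s+S(g+\tau\xi)-S(g)+\tau\varphi,
$$
with $f_s$ as in Step 1. Then, $S(\gamma)-f=\chi_sS(g)-\tau\varphi\ge0$. Moreover, \eqref{3g} still holds, since $\|\xi\|_s+\|\nabla\xi\|_s\to0$. By \eqref{3b} and interior estimates, $V_\gamma$ converges locally smoothly along a sequence $s\to\infty$ to a function $U_\tau\ge0$ with
\begin{equation}\label{3h}
\Delta_{g+\tau\xi}U_\tau=nU_\tau,\qquad|U_\tau-V|\le Ce^{r/2}.
\end{equation}
Passing to the limit in \eqref{3d}, we get
\begin{equation}\label{3i}
\int U_\tau\big[S(g+\tau\xi)-S(g)+\tau\varphi\big]\,d\mu_{g+\tau\xi}\le C\tau^2.
\end{equation}

Along a sequence $\tau\to0$, $U_\tau$ converges to a solution $U\ge0$ of \eqref{3h} with $\tau=0$. Such a solution is unique, by the maximum principle and \eqref{3a} with $\mu=3/4$. In particular, $U$ does not depend on $\xi$ or $\varphi$. Since $V\ge ce^r$ along some ray, $U$ is not identically zero, and hence $U>0$. Dividing \eqref{3i} by $\tau$, we obtain
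$$
\int U\big[DS_g(\xi)+\varphi\big]\,d\mu_g\le0.
$$
The choice $\xi=0$ gives $S(g)=0$. The choices $\varphi=0$ and $\pm\xi$ give
$$
\nabla_g^2U-(\Delta_gU)g-U\Ric(g)=0,
$$
which is \eqref{3f}.
\end{proof}

\section{The Evolution of the Mass}\label{sec-Evolution}

We return to the continuous metric $g=g(0)$ and the flow $g(t)$ from Lemma \ref{2B}. We first compare the masses at different times, and then draw the conclusions.

\subsection{The Equation at Infinity}
Fix $V\in\cN_+$, a cutoff family, and a large $s_0$. For $s\ge s_0-1$, set
\begin{align*}
u(s,t)&=e^{(n-2)t}m_s(g(t),V),\\
a(s,t)&=e^{(n-2)t}\int(\partial_s\chi_s)\,V\,S(g(t)),\\
q(s,t)&=\|h(t)\|_s^2+\|\nabla h(t)\|_s^2+e^{-s}.
\end{align*}
Here, $u$ is continuous up to $t=0$, while $a$ and $q$ are defined for $t>0$. By Lemmas \ref{2B} and \ref{2C}, we have $a\ge0$ and
\begin{equation}\label{4a}
q(s',t)\le e^{|s-s'|}q(s,t),\qquad\lim_{s\to\infty}\int_0^Tq(s,t)\,dt=0.
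\end{equation}

\begin{lemma}\label{4A}
There is a constant $C$ such that, for $0<t\le T$,
\begin{align}
|\partial_su-a|&\le Cq&&\text{for }s\ge s_0-1,\label{4b}\\
|\partial_tu|&\le C\int_{s-1}^{s+1}a(\sigma,t)\,d\sigma+Cq&&\text{for }s\ge s_0.\label{4c}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the linearization of $\mathcal F$ at $b$. Outside $K_1$, both $S(g(t))-Ph$ and $\partial_th-\mathcal Lh$ have the form
\begin{equation}\label{4d}
\dv Y_1+Y_0,\qquad|Y_0|+|Y_1|\le C(|h|^2+|\nabla h|^2).
\end{equation}
Indeed, the second derivatives of $h$ enter linearly, with coefficients that are smooth functions of $h$ vanishing at $h=0$. Consequently, if $\phi$ is a smooth function supported in $\Sigma_s$ with $|\phi|+|\nabla\phi|\le Ce^s$, then
\begin{equation}\label{4e}
\Big|\int\langle h,P^*\phi\rangle-\int\phi\,S(g(t))\Big|\le Cq.
\end{equation}
Taking $\phi=(\partial_s\chi_s)V$, we get \eqref{4b}.

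Next, linearizing \eqref{2d} at $b$ gives $P\mathcal L=(\Delta-2(n-1))P$. We take formal adjoints and use $\Delta V=nV$, to find
$$
\mathcal L^*P^*(\chi_sV)=-(n-2)P^*(\chi_sV)+P^*\phi_s,\qquad\phi_s=V\Delta\chi_s+2\langle\nabla\chi_s,\nabla V\rangle.
$$
The tensor $P^*(\chi_sV)$ and the function $\phi_s$ are supported in $\Sigma_s$, and they are $O(e^s)$ with their first derivatives. By \eqref{4d} and \eqref{4e}, we get
$$
\Big|\partial_tu-e^{(n-2)t}\int\phi_s\,S(g(t))\Big|\le Cq.
$$
Finally, $|\phi_s|\le C(\chi_{s+1}-\chi_{s-1})V$ by \eqref{1a}. Since $S(g(t))\ge0$, this proves \eqref{4c}.
\end{proof}

\begin{thm}\label{4B}
For every $V\in\cN_+$ and every cutoff family,
\begin{equation}\label{4f}
m(g,V)\ge e^{(n-2)T}\liminf_{s\to\infty}m_s(g(T),V).
\end{equation}
If $m_s(g(T),V)$ has a finite limit, then so does $m_s(g(t),V)$ for every $t\in[0,T]$, and
\begin{equation}\label{4g}
m(g(t),V)=e^{-(n-2)t}m(g,V).
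\end{equation}
\end{thm}

\begin{proof}
Step 1. We average in $s$. Let $J(\sigma)=\frac{n+1}{2}e^{-(n+1)|\sigma|}$, which has integral one. For $s\ge s_0$, set
$$
\bar u(s,t)=\int_{s_0}^\infty J(\sigma-s)u(\sigma,t)\,d\sigma,
$$
and define $\bar a$ in the same way. By \eqref{2b}, we have $|u|\le Ce^{ns}$ and $a+|\partial_su|+|\partial_tu|\le Ct^{-1}e^{ns}$. Thus, $\bar u$ is continuous up to $t=0$, and we may differentiate under the integral for $t>0$. In particular,
$$
\partial_s\bar u=J(s_0-s)u(s_0,t)+\int_{s_0}^\infty J(\sigma-s)\,\partial_\sigma u(\sigma,t)\,d\sigma.
$$
By \eqref{4a} and \eqref{4b}, this gives
\begin{equation}\label{4h}
|\partial_s\bar u-\bar a|\le Cq.
\end{equation}
The kernel $J$ changes by a bounded factor on intervals of length two. Hence, \eqref{4c} yields
$$
|\partial_t\bar u|\le\Lambda\bar a+CJ(s_0-s)\int_{s_0-1}^{s_0}a(\sigma,t)\,d\sigma+Cq,
$$
for some constant $\Lambda$. By \eqref{4b}, the last integral is at most $C+Cq(s_0,t)$. The middle term is therefore at most $Cq(s,t)$. With \eqref{4h}, we arrive at
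\begin{equation}\label{4i}
|\partial_t\bar u|\le\Lambda\,\partial_s\bar u+Cq.
\end{equation}

Step 2. We integrate \eqref{4i} along the two lines $\tau\mapsto(s\pm\Lambda(\tau-t),\tau)$, for $t\le\tau\le T$. By \eqref{4a}, we get
\begin{equation}\label{4j}
\bar u(s-\Lambda(T-t),T)-o(1)\le\bar u(s,t)\le\bar u(s+\Lambda(T-t),T)+o(1),
\end{equation}
as $s\to\infty$, uniformly for $t\in[0,T]$. Hence,
$$
\limsup_{s\to\infty}u(s,0)\ge\limsup_{s\to\infty}\bar u(s,0)\ge\liminf_{s\to\infty}\bar u(s,T)\ge\liminf_{s\to\infty}u(s,T).
$$
This is \eqref{4f}.

Step 3. Suppose $u(s,T)$ has a finite limit. By \eqref{4j}, $\bar u(s,t)$ converges to the same limit, uniformly in $t$. For $s\ge s_0+1$ and $s\le s'\le s+1$, we have $\int_{s-1}^{s+1}a\,d\sigma\le C\bar a(s',t)$. We integrate in $s'$ and use \eqref{4h} and \eqref{4c}, to obtain
$$
|\partial_tu(s,t)|\le C\big[\bar u(s+1,t)-\bar u(s,t)\big]+Cq(s,t).
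$$
It follows that $\int_0^T|\partial_tu(s,t)|\,dt\to0$. Therefore, $u(s,t)$ has the same limit for every $t\in[0,T]$, which proves \eqref{4g}.
\end{proof}

\subsection{Positivity and Rigidity}
We first treat spherical ends. The passage from zero mass to the Einstein equation is as in \cite{BaW}.

\begin{proof}[Proof of Theorem \ref{1C}]
(i) By Lemmas \ref{2B} and \ref{2C}, Theorem \ref{3C} applies to $g(t)$ for every $t>0$. Thus, $m_s(g(T),V)$ has a limit in $[0,\infty]$ that is independent of the cutoff family. We use \eqref{4f} if this limit is infinite and \eqref{4g} if it is finite. In both cases,
\begin{equation}\label{4k}
m(g,V)=e^{(n-2)T}\lim_{s\to\infty}m_s(g(T),V),
\end{equation}
and $m_s(g,V)$ converges in the second case.

(ii) Suppose $m(g,V)=0$. By \eqref{4k} and \eqref{4g}, $m(g(t),V)=0$ for all $t\in(0,T]$. Theorem \ref{3C} gives $S(g(t))=0$ for all these $t$, and then \eqref{2d} gives $\Ric(g(t))=-(n-1)g(t)$.

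Fix $t>0$ and write $\gamma=g(t)$. This metric is complete and has bounded curvature. By \eqref{3f}, there is $U>0$ with $\nabla_\gamma^2U=U\gamma$. Hence, $c=U^2-|dU|_\gamma^2$ is constant. Along a unit speed geodesic tangent to the gradient of $U$, we have $U=A_1e^\tau+A_2e^{-\tau}$ with $4A_1A_2=c$. The positivity of $U$ forces $A_1,A_2\ge0$, so $c\ge0$.

Case 1. If $c>0$, then $U$ takes the value $\sqrt c$ on this geodesic, and thus has a critical point. A complete manifold carrying a nonzero solution of $\nabla_\gamma^2U=U\gamma$ with a critical point is isometric to $\HH^n$, by Tashiro's theorem \cite{Tashiro}.

Case 2. If $c=0$, then $\tau=\log U$ satisfies $|d\tau|_\gamma=1$ and $\nabla^2_\gamma\tau=\gamma-d\tau^2$. Its gradient flow gives
$$
M=\mathbb R\times N,\qquad\gamma=d\tau^2+e^{2\tau}\gamma_N,
$$
with $(N,\gamma_N)$ complete. Planes tangent to $N$ have sectional curvature $e^{-2\tau}K_N-1$. This stays bounded as $\tau\to-\infty$, so $N$ is flat. Every loop in $N$ becomes arbitrarily short as $\tau\to-\infty$. Short loops in $M$ are contractible, because $\gamma$ is uniformly equivalent to $\hat g$, whose injectivity radius is positive. Hence, $N=\mathbb R^{n-1}$, and $(M,\gamma)$ is again isometric to $\HH^n$.

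Choose isometries $\HH^n\to(M,g(t))$ that send the origin to a fixed point of $M$. As maps to $(M,d_g)$, they are bi-Lipschitz with constants tending to one as $t\to0$. By the Arzel\`a--Ascoli theorem, applied to these maps and their inverses, a subsequence converges to an isometry onto $(M,d_g)$.

(iii) By \eqref{4k}, $m(g,\cdot)$ is additive and positively homogeneous on $\cN_+$. For $V\in\cN_+$ and $C$ large, $C\cosh r-V\in\cN_+$, and hence $m(g,V)<\infty$. Since $\cN_+$ spans $\cN$, the linear functionals $m_s(g,\cdot)$ converge on $\cN$. By (ii), the limit is positive on $\cN_+$, that is, future timelike, unless $(M,d_g)$ is isometric to $\HH^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1F}]
The toroidal end has curvature $-1$ and bounded geometry, its shells have volume $O(e^{(n-1)s})$, and $V=e^r$ satisfies $\nabla^2V=Vb$ and \eqref{1a}. Also, $\Delta r=n-1$, and all covariant derivatives of $r$ are bounded. Therefore, Section \ref{sec-Flow}, Lemma \ref{3A}, and Theorem \ref{4B} hold with the same proofs. Only the appeal to Theorem \ref{1G} in Lemma \ref{3B} has to be replaced.

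Let $v$ and $\tilde\gamma$ be as in that proof. Near infinity,
$$
\partial_r^2v+(n-1)\partial_rv-nv=-e^{-2r}\Delta_{\gamma_0}v.
$$
Each derivative of $v$ along the flat torus solves the same equation. Since $v\to0$, comparison with the solution $e^{-nr}$ gives $v=O(e^{-nr})$. Applied to iterated difference quotients along the torus, this comparison gives the same bound for all tangential derivatives. Solving the ordinary differential equation in $r$, we get
$$
v=v_0e^{-nr}+O(e^{-(n+2)r}),
$$
with all derivatives, for some $v_0\in C^\infty(\mathbb T^{n-1})$. The same holds for $V_\gamma-V$.

Set $\phi=4v_0/(n-2)$. With respect to the new coordinate $r-\phi e^{-nr}/(2n)$, the metric $\tilde\gamma$ has the form in Theorem \ref{1H}, with $Q=\frac{n+1}{n}\phi\gamma_0$. In the original chart, we therefore have
$$
H(\tilde\gamma,e^r)=(n^2-1)\int_{\mathbb T^{n-1}}\phi=n\int_{\mathbb T^{n-1}}\tr_{\gamma_0}Q\ge-E_0.
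$$
Thus, \eqref{3d} holds with $E_0$ added to its right-hand side. Step 1 in the proof of Theorem \ref{3C} gives $\liminf m_s(g(T),e^r)\ge-E_0$. By \eqref{4f}, $m(g,e^r)\ge-e^{(n-2)T}E_0$. We may replace $T$ by any smaller positive number, and the result follows as $T\to0$.
\end{proof}

\section{The Invariance of the Mass}\label{sec-Invariance}

As in \cite{CH,Michel,GS}, we write a change of charts as an isometry composed with the exponential of a decaying vector field. Having no bounds for the derivatives of the metric, we use the geometric rigidity estimate of Friesecke, James, and M\"uller \cite{FJM}, in its $L^p$-form \cite{CS}. It states that, for a ball $B\subset\mathbb R^n$, $1<p<\infty$, and $F\in W^{1,p}(B;\mathbb R^n)$, there is $O\in SO(n)$ with
\begin{equation}\label{5a}
\|DF-O\|_{L^p(B)}\le C(n,p)\,\|\operatorname{dist}(DF,SO(n))\|_{L^p(B)}.
\end{equation}

In this section, the background metric is $b$. Let $F$ be a locally bi-Lipschitz homeomorphism between complements of compact sets in $\HH^n$, with $F(x)\to\infty$ if and only if $x\to\infty$. We assume
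\begin{equation}\label{5b}
F^*(b+h_2)=b+h_1\quad\text{almost everywhere},
\end{equation}
where $h_1$ and $h_2$ are continuous and satisfy \eqref{1b}. Tensors given near infinity are set equal to zero on a large ball when we compute $\|\cdot\|_s$.

\begin{lemma}\label{5A}
There is an isometry $I$ of $\HH^n$ with $d_b(F(x),I(x))\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
We use the standard facts on quasi-isometries that enter the proof of Mostow rigidity; see \cite{DK}. By \eqref{5b}, the local Lipschitz constants of $F$ and $F^{-1}$ tend to one at infinity. Redefine $F$ to be constant on a large ball. A geodesic meets this ball in a single segment, so $F$ is a quasi-isometry of $\HH^n$. Its boundary map $\partial F$ is therefore quasiconformal.

We work in the upper half-space, and assume $\partial F(\infty)=\infty$ after a composition with an isometry. At almost every $y\in\mathbb R^{n-1}$, the map $\partial F$ has an invertible differential $D$. The maps
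$$
F_\lambda(x)=\lambda^{-1}\big(F(y+\lambda x)-\partial F(y)\big)
$$
are quasi-isometries with uniform constants, and their boundary maps converge to $D$ as $\lambda\to0$. Hence, they move a fixed point by a bounded distance. On compact sets, their bi-Lipschitz constants tend to one. A subsequence thus converges to an isometry, whose boundary map is $D$. So $D$ is conformal, and $\partial F$ is $1$-quasiconformal. Since $n-1\ge2$, $\partial F$ is the boundary map of an isometry $I$.

The quasi-isometry $I^{-1}\circ F$ fixes the boundary pointwise, and hence has bounded displacement. Given $x_i\to\infty$, conjugate it by isometries that take $x_i$ to the origin. A subsequence converges locally uniformly to an isometry with bounded displacement, which is the identity. This proves the assertion.
\end{proof}

\begin{lemma}\label{5B}
Suppose that $I$ is the identity. Then, for every $V\in\cN$ and every cutoff family,
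$$
\lim_{s\to\infty}\int\langle h_1-h_2,P^*(\chi_sV)\rangle=0.
$$
\end{lemma}

\begin{proof}
Write $F(x)=\exp_x\zeta(x)$. Near infinity, $\nabla\zeta$ is bounded and $\zeta\to0$. Set $\theta=F^*b-b=h_1-F^*h_2$. By a change of variables, $\theta$ satisfies \eqref{1b}. Since $F^*b$ is a smooth function of $\zeta$ and $\nabla\zeta$, we have
\begin{equation}\label{5c}
\theta=L_\zeta b+N,\qquad|N|\le C(|\zeta|^2+|\nabla\zeta|^2).
\end{equation}

Step 1. We estimate $\nabla\zeta$ locally. Let $B$ be a unit ball near infinity, and use the ball model centered at its center. The homeomorphism $F$ is uniformly close to the identity on $B$, so $\det DF>0$ almost everywhere. Since these coordinates are conformal,
$$
\operatorname{dist}(DF,SO(n))\le C(|\theta|+|\zeta|).
$$
Let $O$ be as in \eqref{5a}. Integrating $DF-\mathrm{Id}$ by parts against a fixed bump function, we get
$$
|O-\mathrm{Id}|\le C\big\{\|DF-O\|_{L^p(B)}+\|\zeta\|_{L^p(B)}\big\}.
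$$
Also, $|\nabla\zeta|\le C(|DF-\mathrm{Id}|+|\zeta|)$. Therefore,
\begin{equation}\label{5d}
\int_B|\nabla\zeta|^p\le C\int_B(|\theta|^p+|\zeta|^p)\quad\text{for }p=2,4.
\end{equation}

Step 2. We prove
\begin{equation}\label{5e}
\|\zeta\|_s+\|\nabla\zeta\|_s\to0\quad\text{as }s\to\infty.
\end{equation}
Let $\omega=\min\{\omega_s,je^{-nr}\}$. For large $r_1$, let $\delta_1$ be the essential supremum of $|\theta|^2+|\zeta|^2$ on $\{r\ge r_1-1\}$. We apply Lemma \ref{6B} to $Y=(1-\chi(r-r_1))\zeta$, and obtain
$$
\int_{\{r\ge r_1+1\}}\omega|\zeta|^2\le C\int_{\{r\ge r_1+1\}}\omega(|\theta|^2+|N|^2)+C\int_{\{r\le r_1+1\}}\omega.
$$
By \eqref{5c}, \eqref{5d} with $p=4$, and a covering by unit balls,
$$
\int_{\{r\ge r_1+1\}}\omega|N|^2\le C\delta_1\int_{\{r\ge r_1-1\}}\omega(|\theta|^2+|\zeta|^2).
$$
All these integrals are finite, and $C$ is independent of $r_1$, $s$, and $j$. We fix $r_1$ so large that the term with $\zeta$ can be absorbed, and let $j\to\infty$. This gives $\|\zeta\|_s^2\le C(\|\theta\|_s^2+e^{-s})$. Then, \eqref{5d} with $p=2$ yields \eqref{5e}.

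Step 3. We compare the mass integrals. The tensor $\Pi=P^*(\chi_sV)$ is divergence free and supported in $\Sigma_s$, and $|\Pi|+|\nabla\Pi|\le Ce^s$. We write
$$
h_1-h_2=L_\zeta b+N+(F^*h_2-h_2).
$$
The first term is orthogonal to $\Pi$. The second contributes $o(1)$, by \eqref{5c} and \eqref{5e}. For the third, we regard $\Pi\,d\mu_b$ as a contravariant tensor density, and denote its push-forward under $F$ by $\Pi'\,d\mu_b$. Then,
$$
\int\langle F^*h_2-h_2,\Pi\rangle=\int\langle h_2,\Pi'-\Pi\rangle,\qquad|\Pi'-\Pi|\circ F\le Ce^s(|\zeta|+|\nabla\zeta|),
$$
and $\Pi'-\Pi$ is supported within distance one of $\Sigma_s$. The integral is thus bounded by $C\|h_2\|_s(\|\zeta\|_s+\|\nabla\zeta\|_s)$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1D}]
The map $F=\Phi_2\circ\Phi_1^{-1}$ satisfies \eqref{5b}. Let $I$ be given by Lemma \ref{5A}. Condition \eqref{1b} is invariant under isometries of $\HH^n$. By Lemma \ref{5B}, the mass integrals for $V\circ I$ in the charts $\Phi_1$ and $I^{-1}\circ\Phi_2$ differ by $o(1)$. The latter are the mass integrals for $V$ in the chart $\Phi_2$, with the cutoff family centered at $I(o)$. By Theorem \ref{1C}(i), the center does not affect the mass. This proves the first assertion.

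Now let $\Psi:(M,d_g)\to\HH^n$ be an isometry. It is locally bi-Lipschitz, and the continuity of $g$ gives $\Psi^*b=g$ at every point of differentiability. Hence, $F=\Psi\circ\Phi_1^{-1}$ satisfies \eqref{5b} with $h_2=0$. Lemmas \ref{5A} and \ref{5B} show that the mass vanishes in the chart $\Phi_1$.
\end{proof}

\section{Appendix: Weighted Estimates}\label{sec-Appendix}

We prove here the two linear estimates used above. The first concerns functions.

\begin{lemma}\label{6A}
Let $\gamma$ be a smooth metric on $M$ and $c\ge1$ be a smooth function, with $\gamma=b$ and $c=n$ outside a compact set. For every $F\in C_c^\infty(M)$, the equation $-\Delta_\gamma w+cw=F$ has a unique solution $w\in H^1(M)$. It is smooth and tends to zero at infinity. If $\psi$ is Lipschitz and $|d\psi|_\gamma^2+1\le c$, then
$$
\int e^{2\psi}w^2\,d\mu_\gamma\le\int e^{2\psi}F^2\,d\mu_\gamma.
$$
If the end is spherical, then $\rho^{-n}w$ is smooth up to the boundary of the ball.
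\end{lemma}

\begin{proof}
The Lax--Milgram theorem and interior estimates on unit balls give the first assertions. If $\psi$ is bounded above, we test the equation with $e^{2\psi}w$ and get
$$
\int\Big[|d(e^\psi w)|_\gamma^2+(c-|d\psi|_\gamma^2)e^{2\psi}w^2\Big]d\mu_\gamma=\int e^{2\psi}Fw\,d\mu_\gamma.
$$
The estimate follows from the Cauchy--Schwarz inequality. For general $\psi$, we use $\min\{\psi,j\}$ and let $j\to\infty$.

For a spherical end, cut off $w$ to a function on $\HH^n$ that equals $w$ near infinity. This function is the Green potential, for $-\Delta+n$, of a function with compact support. The Green function is a constant multiple of
$$
\frac1z\int_0^z\frac{\sigma^n\,d\sigma}{(1-\sigma^2)^{n/2}},\qquad z=\frac1{\cosh d_b(x,y)}=\frac{2\rho(x)\rho(y)}{2\rho(x)\rho(y)+|x-y|^2}.
$$
For $y$ in a compact set and $x$ near the boundary, this is $\rho(x)^n$ times a smooth function.
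\end{proof}

The second is a weighted Korn inequality on $\HH^n$.

\begin{lemma}\label{6B}
Let $\omega>0$ be an integrable function on $\HH^n$ such that $\log\omega$ is $n$-Lipschitz. If $Y$ is a locally Lipschitz vector field with $Y$ and $\nabla Y$ bounded, then
$$
\int\omega|Y|^2\le C(n)\int\omega|L_Yb|^2.
$$
\end{lemma}

\begin{proof}
Since $\Ric(b)=-(n-1)b$, every Lipschitz vector field $Z$ with compact support satisfies
$$
\int\langle L_Yb-(\dv Y)b,\nabla Z\rangle=\int\big[\langle\nabla Y,\nabla Z\rangle+(n-1)\langle Y,Z\rangle\big].
$$
By dominated convergence, we may take $Z=\omega Y$. Set $X=\omega^{1/2}Y$, which belongs to $H^1$. The left-hand side is at most $C\|\omega^{1/2}L_Yb\|_{L^2}\|X\|_{H^1}$. The right-hand side is at least
$$
\int\Big[|\nabla X|^2+\Big(n-1-\frac{n^2}4\Big)|X|^2\Big].
$$
Kato's inequality and the Poincar\'e inequality on $\HH^n$ give $\int|\nabla X|^2\ge\frac{(n-1)^2}{4}\int|X|^2$. Since $(n-1)^2+4(n-1)-n^2=2n-3>0$, the right-hand side is at least $c(n)\|X\|_{H^1}^2$, and the lemma follows.
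\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} L. Andersson, M. Cai, G. J. Galloway,
\emph{Rigidity and positivity of mass for asymptotically hyperbolic manifolds},
Ann. Henri Poincar\'e, 9(2008), 1-33.

\bibitem{BaW} T. Balehowsky, E. Woolgar,
\emph{The Ricci flow of asymptotically hyperbolic mass and applications},
J. Math. Phys., 53(2012), 072501.

\bibitem{Bamler} R. H. Bamler,
\emph{A Ricci flow proof of a result by Gromov on lower bounds for scalar curvature},
Math. Res. Lett., 23(2016), 325-337.

\bibitem{BQ} V. Bonini, J. Qing,
\emph{A positive mass theorem on asymptotically hyperbolic manifolds with corners along a hypersurface},
Ann. Henri Poincar\'e, 9(2008), 347-372.

\bibitem{BH} S. Brendle, P.-K. Hung,
\emph{Systolic inequalities and the Horowitz-Myers conjecture}, arXiv:2406.04283.

\bibitem{BW2026} S. Brendle, Y. Wang,
\emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

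\bibitem{BG2019} P. Burkhardt-Guim,
\emph{Pointwise lower scalar curvature bounds for $C^0$ metrics via regularizing Ricci flow},
Geom. Funct. Anal., 29(2019), 1703-1772.

\bibitem{BG2024} P. Burkhardt-Guim,
\emph{ADM mass for $C^0$ metrics and distortion under Ricci-DeTurck flow},
J. Reine Angew. Math., 806(2024), 187-245.

\bibitem{BG2026} P. Burkhardt-Guim,
\emph{A continuous positive mass theorem for perturbations of Euclidean space}, arXiv:2609.25550.

\bibitem{CD} P. T. Chru\'sciel, E. Delay,
\emph{The hyperbolic positive energy theorem}, arXiv:1901.05263.

\bibitem{CH} P. T. Chru\'sciel, M. Herzlich,
\emph{The mass of asymptotically hyperbolic Riemannian manifolds},
Pacific J. Math., 212(2003), 231-264.

\bibitem{CLW} J. Chu, M.-C. Lee, J. Wan,
\emph{Rigidity of positive mass theorem with fast metric decay}, arXiv:2607.17236.

\bibitem{CS} S. Conti, B. Schweizer,
\emph{Rigidity and gamma convergence for solid-solid phase transitions with $SO(2)$ invariance},
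Comm. Pure Appl. Math., 59(2006), 830-868.

\bibitem{Corvino} J. Corvino,
\emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations},
Comm. Math. Phys., 214(2000), 137-189.

\bibitem{DGS} M. Dahl, R. Gicquaud, A. Sakovich,
\emph{Asymptotically hyperbolic manifolds with small mass},
Comm. Math. Phys., 325(2014), 757-801.

\bibitem{DK} C. Dru\c{t}u, M. Kapovich,
\emph{Geometric group theory},
Colloquium Publications, Vol. 63, American Mathematical Society, Providence, RI, 2018.

\bibitem{FJM} G. Friesecke, R. D. James, S. M\"uller,
\emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity},
Comm. Pure Appl. Math., 55(2002), 1461-1506.

\bibitem{GS} R. Gicquaud, A. Sakovich,
\emph{A definition of the mass aspect function for weakly regular asymptotically hyperbolic manifolds}, arXiv:2502.00125.

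\bibitem{Gromov2014} M. Gromov,
\emph{Dirac and Plateau billiards in domains with corners},
Cent. Eur. J. Math., 12(2014), 1109-1156.

\bibitem{Gromov2023} M. Gromov,
\emph{Four lectures on scalar curvature},
in Perspectives in scalar curvature, Vol. 1, World Scientific, 2023.

\bibitem{HX} Q. Han, J. Xie,
\emph{Global Schauder regularity and convergence for uniformly degenerate parabolic equations}, arXiv preprint, 2025.

\bibitem{HKLZ} S. Hirsch, M. Khuri, M. Lesourd, Y. Zhang,
\emph{The hyperboloidal and spacetime positive mass theorem in all dimensions}, arXiv:2604.24746.

\bibitem{HJM} L.-H. Huang, H. C. Jang, D. Martin,
\emph{Mass rigidity for hyperbolic manifolds},
Comm. Math. Phys., 376(2020), 2329-2349.

\bibitem{MY1} L. Mazurowski, X. Yao,
\emph{Rigidity in the positive mass theorem with $C^0$ decay}, arXiv:2605.29915.

\bibitem{MY2} L. Mazurowski, X. Yao,
\emph{A positive mass theorem for continuous metrics}, arXiv:2606.19123.

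\bibitem{MS} D. McFeron, G. Sz\'ekelyhidi,
\emph{On the positive mass theorem for manifolds with corners},
Comm. Math. Phys., 313(2012), 425-443.

\bibitem{Michel} B. Michel,
\emph{Geometric invariance of mass-like asymptotic invariants},
J. Math. Phys., 52(2011), 052504.

\bibitem{MinOo} M. Min-Oo,
\emph{Scalar curvature rigidity of asymptotically hyperbolic spin manifolds},
Math. Ann., 285(1989), 527-539.

\bibitem{Sakovich} A. Sakovich,
\emph{The Jang equation and the positive mass theorem in the asymptotically hyperbolic setting},
Comm. Math. Phys., 386(2021), 903-973.

\bibitem{Shi} W.-X. Shi,
\emph{Deforming the metric on complete Riemannian manifolds},
J. Differential Geom., 30(1989), 223-301.

\bibitem{SSW} Y. Shi, C. Sun, Z. Wang,
\emph{Positive mass theorems for singular asymptotically hyperbolic manifolds}, arXiv:2608.01682.

\bibitem{Simon} M. Simon,
\emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature},
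Comm. Anal. Geom., 10(2002), 1033-1074.

\bibitem{Tashiro} Y. Tashiro,
\emph{Complete Riemannian manifolds and some vector fields},
Trans. Amer. Math. Soc., 117(1965), 251-275.

\bibitem{Wang} X. Wang,
\emph{The mass of asymptotically hyperbolic manifolds},
J. Differential Geom., 57(2001), 273-299.

\bibitem{YZ} J. You, H. Zhang,
\emph{Gromov's Euclidean endpoint $C^0$ rigidity for the positive mass theorem}, arXiv:2606.15372.

\end{thebibliography}
\end{document}
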